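\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Hm}{\mathcal{H}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{The singular set of isoperimetric regions in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that partial regularity fails for the isoperimetric problem in Carnot groups. In the Engel and Cartan groups, every isoperimetric set fails to be $C^\infty$ on a subset of its boundary of codimension at most one. These groups therefore have no isoperimetric set resembling Pansu's bubble, which is smooth away from two poles. In every nonabelian Carnot group of rank two, the singular set is nonempty and has codimension at most two in the boundary. No a priori regularity is assumed. In arbitrary rank, we show that an isoperimetric set of nonzero Euler characteristic never has $C^3$ boundary.
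\end{abstract}

\maketitle

\section{Introduction}

In a Riemannian manifold of dimension $N$, the boundary of an isoperimetric region is smooth outside a closed set of dimension at most $N-8$ (\cite{GMT}, \cite{Mo}). The same variational problem makes sense for the horizontal perimeter of a Carnot group (see \cite{GN}), and Leonardi and Rigot, \cite{LR}, proved that it has solutions. They also showed that the solutions are bounded open sets with Ahlfors regular boundary. The finer regularity of these sets has been a basic open problem since then.

Most of what is known concerns the Heisenberg groups. In $\mathbb{H}^1$, Pansu, \cite{P}, proposed as minimizer a bubble bounded by horizontal lifts of circles. This surface is smooth except at its two poles, where it is $C^2$ but not $C^3$. Ritor\'e and Rosales, \cite{RR}, confirmed the conjecture among $C^2$ sets, building on the analysis of characteristic points by Cheng, Hwang, Malchiodi and Yang, \cite{CHMY}. Monti and Rickly, \cite{MR}, confirmed it among convex sets. For the higher Heisenberg groups, see the recent preprint \cite{CKL}. In general Carnot groups, the first variation was computed in \cite{DGN} and \cite{HP}, and it shows that a $C^2$ minimizer has constant horizontal mean curvature.

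Nonsmooth local minimizers of perimeter are also known, both in $\mathbb{H}^1$ (\cite{CHY}, \cite{R}) and in the Engel group (\cite{BLD}). These examples come from a choice of boundary data or of behavior at infinity. The isoperimetric problem offers no such choice, and the one model at hand, Pansu's bubble, has a very small singular set. To our knowledge, no lower bound for the singular set of an isoperimetric set was known in any group of step greater than two.

\vspace{.15in}
\noindent
{\bf Question:} {\em Is the boundary of an isoperimetric set in a Carnot group smooth? If not, is it at least smooth outside a subset of codimension two, as Pansu's bubble is?}
\vspace{.15in}

We answer both parts in the negative. Let $\Sing E$ be the set of points of $\partial E$ near which $E$ is not a domain with $C^\infty$ boundary. Let $N$ be the topological dimension of the group, and let $\Hm^k$ denote Euclidean Hausdorff measure in exponential coordinates.

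\begin{theorem}\label{T1}
Let $G$ be a Carnot group of rank two and step three, that is, the Engel group $(N=4)$ or the Cartan group $(N=5)$. Then every isoperimetric set $E\subset G$ satisfies
\[\Hm^{N-2}(\Sing E)>0.\]
\end{theorem}

Thus, in the Engel group, the three dimensional boundary of every minimizer carries a singular set of positive area. For arbitrary step we have the following.

\begin{theorem}\label{T2}
Let $G$ be a nonabelian Carnot group of rank two. Then every isoperimetric set $E\subset G$ satisfies
\[\Hm^{N-3}(\Sing E)>0.\]
In particular, no isoperimetric set in $G$ has smooth boundary.
\end{theorem}

Both theorems are proved for all bounded open sets whose regular boundary has constant positive horizontal mean curvature. In that class, Pansu's bubble shows that the exponent in Theorem \ref{T2} cannot be raised when $G=\mathbb{H}^1$.

In higher rank we need a topological hypothesis, but the conclusion concerns only three derivatives.

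\begin{theorem}\label{T3}
Let $G$ be a nonabelian Carnot group of rank $m$. Let $E\subset G$ be an isoperimetric set with $C^1$ boundary and Euler characteristic $\chi(E)\neq0$. Then $\partial E$ is not of class $C^3$. If $\partial E$ is of class $C^{1,1}$, then the set of points near which it is not $C^3$ has positive $\Hm^{N-m-1}$ measure.
\end{theorem}

We note what these results leave open. We have not proved Theorem \ref{T1} in step four or more, and we have not removed the hypothesis on $\chi(E)$ from Theorem \ref{T3}. We also do not decide whether isoperimetric sets in the Engel group are $C^2$.

In rank two, a hypersurface of constant mean curvature is ruled by horizontal curves of constant curvature. This is due to \cite{CHMY} and \cite{RR} in $\mathbb{H}^1$, and to Hladky and Pauls, \cite{HP}, in general. We show that such a curve can leave the hypersurface only at a singular point. Since the curves are unbounded, each of them must meet the singular set. If that set were small, almost every curve would end at a focal point in both directions. In step three, a transcendence argument shows that this forces invariance under the center of the group, which is impossible for a bounded set. The use of Jacobi fields along the ruling to locate its ends follows \cite{RR}.

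Section \ref{S2} fixes the definitions and records the first variation. Section \ref{S3} treats characteristic points and proves Theorem \ref{T3}. In Section \ref{S4} we continue the ruling through characteristic points and prove Theorem \ref{T2}. Section \ref{S5} contains the algebra of focal points in step three, and Section \ref{S6} proves Theorem \ref{T1}.

\section{Carnot groups and CMC sets}\label{S2}

\begin{definition}
A {\bf Carnot group} of step $r$ is a simply connected Lie group $G$ whose Lie algebra splits as
\[\g=V_1\oplus\dots\oplus V_r,\qquad [V_1,V_j]=V_{j+1},\qquad V_r\ne0,\qquad V_{r+1}=0,\]
together with an inner product on $V_1$. Its {\bf rank} is $m=\dim V_1$, and its homogeneous dimension is $Q=\sum j\dim V_j$.
\end{definition}

We fix an orthonormal basis $X_1,\dots,X_m$ of $V_1$. Tangent vectors and covectors are identified with elements of $\g$ and $\g^*$ by left translation. We write $|E|$ for Haar measure and $P(E)$ for horizontal perimeter. Under the dilations of $G$, these are homogeneous of degrees $Q$ and $Q-1$.

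\begin{example}\label{X1}
In rank two we identify $V_1$ with $\C$ by $X_1=1$ and $X_2=i$, and we put
\[Z=[X_1,X_2],\qquad W_v=[v,Z]\quad (v\in V_1).\]
Step two gives $\mathbb{H}^1$. In step three, $v\mapsto W_v$ maps $V_1$ onto the center $V_3$. This map has a one dimensional kernel in the {\bf Engel group} and is injective in the {\bf Cartan group}.
\end{example}

A set of finite positive measure is {\bf isoperimetric} if it has least perimeter among sets of the same measure. By \cite{LR}, such sets exist, and each agrees up to a null set with a bounded open set. This open set consists of the points having a neighborhood that lies in the given set up to a null set. We always use this representative.

\begin{definition}
Let $E$ be open. A point $x\in\partial E$ is {\bf regular} if it has a neighborhood $U$ such that $E\cap U=\{f<0\}$, where $f\in C^\infty(U)$ and $df\ne0$. The regular points form a relatively open set $\Reg E\subset\partial E$, and $\Sing E=\partial E\setminus\Reg E$.
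\end{definition}

Given a local defining function $f$ of class at least $C^2$, set
\begin{equation}\label{AF}
A=\sum_j (X_jf)X_j,\qquad F=|A|^2\sum_jX_jX_jf-\sum_{j,k}(X_jf)(X_kf)\,X_jX_kf .
\end{equation}
A boundary point is {\bf characteristic} if $A=0$ there. The characteristic set has empty interior in $\Reg E$, because $V_1$ generates $\g$. At the remaining points, the horizontal normal and the horizontal mean curvature are
\[\nu=\frac{A}{|A|},\qquad H=\sum_jX_j\nu_j=\frac{F}{|A|^3}.\]

\begin{lemma}\label{first}
Let $E$ be isoperimetric. At every noncharacteristic point near which $E$ has a $C^2$ defining function,
\[H=\frac{(Q-1)P(E)}{Q|E|}>0 .\]
\end{lemma}

\begin{proof}
By homogeneity, $E$ minimizes $P(E)|E|^{-(Q-1)/Q}$ among all sets of finite positive measure. Deform $\partial E$ with a Euclidean normal speed $\psi$ supported near the given point. The first variations of volume and perimeter are $\int\psi\,d\Hm^{N-1}$ and $\int H\psi\,d\Hm^{N-1}$ (see \cite{DGN}, \cite{HP}). Since $\psi$ is arbitrary, the formula follows.
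\end{proof}

\begin{definition}
A {\bf CMC set} is a nonempty bounded open set $E\subset G$ such that $H=1$ at every noncharacteristic point of $\Reg E$.
\end{definition}

By Lemma \ref{first}, every isoperimetric set is a dilate of a CMC set. For a CMC set,
\begin{equation}\label{CMC}
F=|A|^3\quad\text{on }\Reg E .
\end{equation}
This includes the characteristic points, where both sides vanish.

\section{Characteristic points}\label{S3}

The left side of \eqref{CMC} is a polynomial in derivatives of $f$, while the right side involves an absolute value. The next lemma exploits this difference. In $\mathbb{H}^1$, the resulting loss of a derivative is visible in the examples of \cite{RR}.

\begin{lemma}\label{parity}
Let $\Sigma=\{f=0\}$, where $f\in C^3$ and $df\neq0$. Suppose that $H$ equals a nonzero constant at the noncharacteristic points of $\Sigma$. Then at every characteristic point, $df$ annihilates $V_2$.
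\end{lemma}

\begin{proof}
Suppose that $x$ is characteristic and that $df_x$ does not annihilate $V_2$. Then the matrix $(X_jX_kf(x))$ has nonzero antisymmetric part. Hence there is $v\in V_1$ along which $A$ has a nonzero derivative $A_1$ at $x$. Since $x$ is characteristic, $v$ is tangent to $\Sigma$. Choose a $C^3$ curve $c$ in $\Sigma$ with $c(0)=x$ and $c'(0)=v$.

Along $c$ we have $A=sA_1+s^2A_2+o(s^2)$, and the functions $X_jX_kf$ are $C^1$. By \eqref{AF}, there are constants $F_2,F_3$ such that
\[F(c(s))=F_2s^2+F_3s^3+o(|s|^3).\]
On the other hand,
\[F(c(s))=H|A(c(s))|^3=H|A_1|^3|s|^3+o(|s|^3).\]
Thus $F_2=0$. Letting $s\to0$ from each side gives $F_3=H|A_1|^3=-F_3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix a Euclidean norm on $\g^*$. Let $\mathcal G:\partial E\to S^{N-1}\subset\g^*$ assign to each point its outward unit conormal. As $G$ is contractible, the left invariant coframe is homotopic to the coordinate coframe. By Hopf's theorem on the Gauss map (\cite[\S6]{Mi}), $\mathcal G$ therefore has degree $\chi(E)$. In particular, it is onto.

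Let $O$ be the set of unit covectors that annihilate $V_1$ but not $V_2$. Since $G$ is nonabelian, $O$ is a nonempty open subset of a sphere of dimension $N-m-1$. By Lemmas \ref{first} and \ref{parity}, $\partial E$ is not $C^3$ near any point of the nonempty set $\mathcal G^{-1}(O)$. If $\partial E$ is $C^{1,1}$, then $\mathcal G$ is Lipschitz, and so $\Hm^{N-m-1}(\mathcal G^{-1}(O))>0$.
\end{proof}

\section{Helices in rank two}\label{S4}

From now on, $G$ is nonabelian of rank two and $E$ is a CMC set. We use the notation of Example \ref{X1}.

\begin{definition}
For $\theta\in S^1=\R/2\pi\mathbb Z$, let $\gamma_\theta:\R\to G$ be the curve with $\gamma_\theta(0)=1$ and velocity $e^{i(\theta+s)}\in V_1$. A {\bf helix} is a curve $\gamma(s)=x\gamma_\theta(s)$ with $x\in G$. We write $n(s)=-ie^{i(\theta+s)}$. A parameter $s$ is {\bf adapted} if $\gamma(s)$ is a noncharacteristic point of $\Reg E$ and $\nu(\gamma(s))=n(s)$.
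\end{definition}

Helices are the projections of the orbits of the real analytic flow
\[\Phi_s(x,\theta)=(x\gamma_\theta(s),\theta+s)\qquad\text{on }G\times S^1.\]

\begin{lemma}\label{ruling}
On the noncharacteristic part of $\Reg E$, the integral curves of $i\nu$ are arcs of helices, and their parameters are adapted. Moreover, there is $L>0$ such that no arc of a helix of length $L$ lies in $\partial E$.
\end{lemma}

\begin{proof}
The first statement is the ruling of \cite{HP}. The field $i\nu$ is tangent to $\Reg E$. Writing $\nu=e^{i\varphi}$, we have
\[1=H=X_1\cos\varphi+X_2\sin\varphi=(i\nu)\varphi ,\]
so $i\nu$ turns at unit rate along its integral curves.

For the second statement, let $(\xi,z)\in\C\times\R$ be the exponential coordinates of the first two layers. Along a helix, $\xi$ traverses a unit circle and $z'=\frac12\operatorname{Im}(\bar\xi\xi')$. Hence $z$ increases by $\pi$ in each period. But $z$ is bounded on $\partial E$.
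\end{proof}

Let $D$ be a smooth open disc of dimension $N-2$ in the noncharacteristic part of $\Reg E$, transverse to $i\nu$. For $\eta\in D$, let $\theta(\eta)$ be the argument of $i\nu(\eta)$. We define the {\bf sweep} of $D$ by
\[\widetilde\Psi(s,\eta)=\Phi_s(\eta,\theta(\eta)),\qquad \Psi(s,\eta)=\eta\,\gamma_{\theta(\eta)}(s),\qquad (s,\eta)\in\R\times D.\]
The map $\widetilde\Psi$ is an immersion into $G\times S^1$, since it is an immersion at $s=0$ and $\Phi$ is a flow.

Let $p(s,\eta)\in\Lambda^{N-1}\g\cong\g^*$ be the wedge product of the partial derivatives of $\Psi$. It is smooth, it is real analytic in $s$, and it vanishes exactly where $\Psi$ is not an immersion. Suppose that $I\ni0$ is an interval of adapted parameters for the helix through $\eta$. Near $I\times\{\eta\}$, the map $\Psi$ is given by the flow of the smooth field $i\nu$ on $\Reg E$. Hence $p(s,\eta)$ is a nonzero conormal of $\partial E$ for $s\in I$. This proves the following lemma.

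\begin{lemma}\label{conormal}
Let $I$ be an open interval of adapted parameters of a helix $\gamma$. There is a real analytic map $p:\R\to\g^*$ such that, for $s\in I$, $p(s)$ is a nonzero conormal of $\partial E$ at $\gamma(s)$.
\end{lemma}

We can now pass through a characteristic point of any order.

\begin{lemma}\label{cross}
Let $\gamma$ be a helix with $\gamma(s_0)\in\Reg E$. Suppose that some open interval with endpoint $s_0$ consists of adapted parameters. Then every $s\ne s_0$ sufficiently close to $s_0$ is adapted.
\end{lemma}

\begin{proof}
We take $s_0=0$ and suppose that the interval lies to the left of $0$. The other case is the same. Let $f\in C^\infty(U)$ be a defining function near $\gamma(0)$, and put
\[g(s)=\langle A(\gamma(s)),n(s)\rangle=df_{\gamma(s)}(n(s)).\]
For small $s<0$ we have $g>0$. By \eqref{CMC}, the three smooth functions
\begin{equation}\label{flat}
f\circ\gamma,\qquad A\circ\gamma-gn,\qquad F\circ\gamma-g^3
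\end{equation}
vanish there. They are therefore $O(s^\infty)$ as $s\to0^+$.

Next, $g$ vanishes to finite order at $0$. Indeed, with $p$ as in Lemma \ref{conormal}, we have
\[g(s)=\frac{|df_{\gamma(s)}|}{|p(s)|}\,\bigl|p(s)(n(s))\bigr|\]
for small $s<0$. The first factor is bounded below by a positive constant, and $p(s)(n(s))$ is analytic and not identically zero. Hence $g(s)=\kappa s^j+O(s^{j+1})$ for some $j\ge0$ and $\kappa\ne0$.

For small $s>0$, choose $y_s\in\partial E$ at distance $O(s^\infty)$ from $\gamma(s)$. This is possible by \eqref{flat}, since $df\neq0$. By \eqref{CMC} and \eqref{flat},
\[0\le F(y_s)=g(s)^3+O(s^\infty).\]
Thus $\kappa>0$. Fix $\delta>0$ such that $\gamma([0,\delta])\subset U$ and
\[|A(\gamma(t))|\ge g(t)\ge \kappa t^j/2\qquad\text{for }0<t\le\delta.\]
Since $A(y_s)=g(s)n(s)+O(s^\infty)$, the point $y_s$ is noncharacteristic and $\nu(y_s)=n(s)+O(s^\infty)$.

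Let $\gamma^s$ be the helix that passes through $y_s$ at time $s$ with velocity $i\nu(y_s)$. On $[s,\delta]$, its position and velocity differ from those of $\gamma$ by $O(s^\infty)$, uniformly. So for small $s$, this arc lies in $U$ and satisfies
\[|A\circ\gamma^s|\ge\kappa s^j/2-O(s^\infty)>0.\]
The adapted parameters of $\gamma^s$ are open in $[s,\delta]$ by Lemma \ref{ruling}, and they are closed by this bound. Hence they fill $[s,\delta]$. Now fix $t\in(0,\delta]$ and let $s\to0$. We obtain $\gamma(t)\in\partial E\cap U$ and $\nu(\gamma(t))=n(t)$.
\end{proof}

\begin{proposition}\label{ends}
Let $\gamma$ be a helix for which $0$ is adapted. Then there are $t^-\in[-L,0)$ and $t^+\in(0,L]$ with $\gamma(t^\pm)\in\Sing E$.
\end{proposition}

\begin{proof}
We find $t^+$; the argument for $t^-$ is the same. Let $t^+$ be the supremum of those $t$ for which $\gamma([0,t])\subset\Reg E$ and all but finitely many points of $[0,t]$ are adapted. By Lemma \ref{ruling}, $0<t^+\le L$ and $\gamma(t^+)\in\partial E$.

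We first show that a single analytic $p$ annihilates the tangent space of $\partial E$ at $\gamma(s)$ for all $s\in[0,t^+)$. Let $s_1\in(0,t^+)$ be a parameter that is not adapted. Let $p$ and $\hat p$ be given by Lemma \ref{conormal} on the intervals to its left and right. Dividing by powers of $s-s_1$, we may assume that neither vanishes at $s_1$. Let $\omega(s)=df_{\gamma(s)}$, where $f$ is a defining function near $\gamma(s_1)$. Each of the smooth functions $\omega\wedge p$ and $\omega\wedge\hat p$ vanishes on one side of $s_1$, and hence to infinite order at $s_1$. Since $\omega(s_1)\neq0$, the function $p\wedge\hat p$ also vanishes to infinite order there. It is analytic, so it vanishes identically. The assertion follows by induction.

On $[0,t^+)$, continuity shows that $A\circ\gamma$ is a nonnegative multiple of $n$. Every parameter in $[0,t^+)$ that is not adapted is therefore characteristic, and so is a zero of the analytic function $p(s)(n(s))$. This function is not identically zero, so there are only finitely many such parameters. If $\gamma(t^+)$ were regular, Lemma \ref{cross} would contradict the choice of $t^+$.
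\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may take $E$ to be a CMC set. Suppose that $\Hm^{N-3}(\Sing E)=0$. The boundary of a nonempty bounded open set has positive $\Hm^{N-1}$ measure, so $\Reg E\ne\emptyset$. We may therefore choose a disc $D$ as above.

The set $\Sing E\times S^1$ is $\Hm^{N-2}$-null. Since $\widetilde\Psi$ is an immersion, the set
\[\Psi^{-1}(\Sing E)=\widetilde\Psi^{-1}(\Sing E\times S^1)\]
is also $\Hm^{N-2}$-null, and so is its projection to $D$. But by Proposition \ref{ends}, this projection is all of $D$, which has dimension $N-2$.
\end{proof}

\section{Focal points in step three}\label{S5}

In this section $G$ has rank two and step three. Put
\[Y(s,\theta)=\Ad_{\gamma_\theta(s)}e^{i(\theta+s)},\qquad u=e^{i\theta},\qquad v=e^{i(\theta+s)}.\]
This vector field governs the variations of a helix.

\begin{lemma}\label{Y}
We have
\begin{equation}\label{var}
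(\partial_s\gamma_\theta)\gamma_\theta^{-1}=Y,\qquad(\partial_\theta\gamma_\theta)\gamma_\theta^{-1}=Y-u,
\end{equation}
and
\begin{equation}\label{Yform}
Y=v+cZ+\sigma W_v-\tfrac12c^2W_{iv},
\end{equation}
where
\[c=1-\cos s,\qquad \sigma=-\tfrac12s+\sin s-\tfrac14\sin2s .\]
For each $\theta$, the vectors $Y(s,\theta)$, $s\in\R$, span $\g$.
\end{lemma}

\begin{proof}
Primes denote derivatives in $s$. The first formula in \eqref{var} is the definition of $Y$. In the second, both sides vanish at $s=0$ and have derivative $\Ad_{\gamma_\theta}(iv)=Y'$.

Since $[v,iv]=Z$ and $V_3$ is central,
\[Y''+Y=\Ad_{\gamma_\theta}Z=Z+W_{i(u-v)},\qquad Y(0)=u,\qquad Y'(0)=iu .\]
These equations show that the vectors $Y(s,\theta)$ span $\g$. They also give the first two terms of \eqref{Yform}.

For the remaining terms, put $q=\sigma-\frac i2c^2$. Then $q(0)=0$ and $q'=ce^{-is}$, so $q'(0)=0$. Moreover,
\[(vq)''+vq=v(q''+2iq')=i(u-v).\]
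Hence the $V_3$ component of $Y$ is $W_{vq}$.
\end{proof}

We will twice use the following observation.

\begin{lemma}\label{wedge}
Let $\alpha,\beta,\zeta,\omega$ be vectors in a real vector space, with $\alpha$ and $\beta$ not both zero. Suppose that for all $s$ in an open interval,
\[(\alpha\cos s-\beta\sin s)\wedge(\alpha+c\zeta-\tfrac12c^2\omega)=0,\qquad c=1-\cos s.\]
Then the four vectors span a line.
\end{lemma}

\begin{proof}
By analyticity, the identity holds for all $s$. Its odd part gives $\beta\wedge\alpha=\beta\wedge\zeta=\beta\wedge\omega=0$. Its even part gives $\alpha\wedge\zeta=\alpha\wedge\omega=0$.
\end{proof}

The next proposition describes when a whole fan of helices can have a second focal point.

\begin{proposition}\label{focal}
Let $\ft\subset\g$ be a subspace of codimension three. Let $J$ be an open interval and $\ell:J\to(0,\infty)$ a smooth function. Suppose that for all $\theta\in J$,
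\begin{equation}\label{fc}
e^{i\theta}\notin\ft,\qquad Y(\ell(\theta),\theta)\in\ft+\R e^{i\theta}.
\end{equation}
Then there is $\mu\in\R$ such that $\ft=\{W_w-\mu w:w\in V_1\}$.
\end{proposition}

\begin{proof}
Let $\q=\g/\ft$, which has dimension three. In this proof, a bar denotes the image in $\q$. Evaluate $v$, $c$ and $\sigma$ at $s=\ell(\theta)$. Then $\bar u\ne0$, and \eqref{Yform} and \eqref{fc} give
\begin{equation}\label{rel}
\bar u\wedge\bigl(\bar v+c\bar Z-\tfrac12c^2\bar W_{iv}\bigr)+\sigma\,\bar u\wedge\bar W_v=0 .
\end{equation}

\emph{Step 1: $\ell$ is constant.} Suppose not, and shrink $J$ so that $\ell'\ne0$. The real analytic function $\bar u\wedge\bar Y(s,\theta)$ vanishes on the graph of $\ell$. By the last statement of Lemma \ref{Y}, it has finite order in $s$ at every point.

Shrink $J$ around a point of the graph where this order is least. The order is upper semicontinuous, so it is then constant along the graph, say equal to $j\geq1$. Apply the analytic implicit function theorem to a suitable component of the $(j-1)$-st derivative in $s$. After shrinking $J$ once more, we conclude that $\ell$ is analytic. There are now two cases.

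Suppose first that $\bar u\wedge\bar W_v$ is not identically zero on $J$. We work in the field of fractions of the complex valued analytic functions on $J$. The components of $\bar u$, $\bar v$, $\bar W_v$ and $\bar W_{iv}$ are Laurent polynomials in $u$ and $v$. So are $c$, $\sin\ell$ and $\sin2\ell$. By \eqref{rel}, $\sigma$ lies in the subfield $\C(u,v)$, and hence so does $\ell$. This subfield also contains $e^{i\ell}=v/u$.

Since $\ell$ is nonconstant and the exponential function is transcendental, $\ell$ and $e^{i\ell}$ are algebraically independent over $\C$. Therefore $u$ and $v$ are algebraically independent. By \eqref{rel}, the Laurent polynomial
\begin{equation}\label{det}
\bar W_v\wedge\bar u\wedge\bigl(\bar v+c\bar Z-\tfrac12c^2\bar W_{iv}\bigr),\qquad c=1-\operatorname{Re}(v/u),
\end{equation}
vanishes along $J$. It must then vanish for all pairs of unit complex numbers $u,v$.

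Fix any unit $v$ with $\bar W_v\ne0$, and write $u=v\cos s-iv\sin s$. The images of $v$, $iv$, $Z$ and $W_{iv}$ span the two dimensional space $\q/\R\bar W_v$. By \eqref{det}, they satisfy the identity of Lemma \ref{wedge}. So the first two images vanish; that is, $\bar V_1\subset\R\bar W_v$. As $\bar V_1\ne0$, we get $\R\bar W_v=\bar V_1$ whenever $\bar W_v\ne0$. Such $v$ exist in the present case. Thus $\bar V_1$ is a line containing $\bar V_3$, which gives $\dim\q\le2$, a contradiction.

Suppose instead that $\bar u\wedge\bar W_v=0$ on $J$. Then the first term of \eqref{rel} vanishes as well.
\begin{itemize}
\item If $v$ is nonconstant on $J$, then the vectors $W_v$ span $V_3$, so $\bar V_3\subset\bar V_1$. Since $c$ is not identically zero, \eqref{rel} gives $\bar Z\in\bar V_1$. Hence $\dim\q\le2$.
\item If $v$ is constant on $J$, then $u=v\cos\ell-iv\sin\ell$, where $\ell$ ranges over an interval. By Lemma \ref{wedge}, the images in $\q$ of $v$, $iv$, $Z$ and $W_{iv}$ span a line. Adding $\bar W_v$, we again get $\dim\q\le2$.
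\end{itemize}
Both alternatives are impossible, so $\ell$ is constant.

\emph{Step 2: the form of $\ft$.} Put $q=\sigma-\frac i2c^2$. This constant is nonzero, because $c=0$ implies $\sigma=-\ell/2$. By \eqref{fc},
\[c\bar Z+\bar W_{vq}\in\bar V_1\qquad\text{for all }\theta\in J.\]
The functions $1,\cos\theta,\sin\theta$ are linearly independent on $J$. Hence $c\bar Z\in\bar V_1$ and $\bar V_3\subset\bar V_1$. Since $\dim\q=3$, it follows that $V_1\oplus\R Z\to\q$ is an isomorphism and that $c=0$.

Now $v=u$ and $\sigma\neq0$, so \eqref{rel} reduces to $\bar W_u\in\R\bar u$. Thus the endomorphism $\bar w\mapsto\bar W_w$ of the plane $\bar V_1$ has an arc of eigenvectors. It is therefore multiplication by a scalar $\mu$, and $W_w-\mu w\in\ft$ for all $w\in V_1$. These vectors project onto $V_3$, while $\ft\cap(V_1\oplus\R Z)=0$. So they make up all of $\ft$.
\end{proof}

\section{The singular set in step three}\label{S6}

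We now combine the results of the last two sections.

\begin{proposition}\label{tangent}
Let $G$ have rank two and step three. Let $E$ be a CMC set with $\Hm^{N-2}(\Sing E)=0$. Then $V_3$ is tangent to $\partial E$ at every point of $\Reg E$.
\end{proposition}

\begin{proof}
Tangency is a closed condition, and the noncharacteristic points are dense in $\Reg E$. It therefore suffices to find one point of tangency in each disc $D$ of the kind considered in Section \ref{S4}. Let $\Psi$, $\widetilde\Psi$ and $p$ be associated with $D$.

\emph{Step 1: the helices end on smooth graphs.} Define the closed sets
\[K^\pm=\{(s,\eta)\in\R\times D:\ 0\le\pm s\le L,\ \ \Psi(s,\eta)\in\Sing E,\ \ p(s,\eta)=0\}.\]
Where $p\neq0$, the map $\Psi$ is locally an embedding. So $\Psi^{-1}(\Sing E)\cap\{p\neq0\}$ is $\Hm^{N-2}$-null, and so is its projection to $D$. By Proposition \ref{ends}, each of $K^\pm$ projects onto a subset of full measure in $D$. These projections are closed in $D$, because $s$ ranges over a compact interval. Hence both are equal to $D$.

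For each $\eta$, the function $p(\cdot,\eta)$ is analytic and $p(0,\eta)\ne0$. So every zero of $p$ has finite order in $s$. Near a zero of order $j$, all zeros of order $j$ lie in the zero set of a suitable component of $\partial_s^{j-1}p$. By the implicit function theorem, that zero set is the graph of a smooth function of $\eta$. Thus $\{p=0\}$ is covered by countably many graphs of smooth functions over closed balls in $D$.

Apply Baire's theorem to $K^+$, and then to $K^-$ over the resulting open set. We obtain a nonempty open set $D'\subset D$ and smooth functions $s^-<0<s^+$ on $D'$ such that
\[\phi^\pm(\eta):=\Psi(s^\pm(\eta),\eta)\in\Sing E\qquad\text{for all }\eta\in D'.\]

\emph{Step 2: the helices form fans.} Since $\Hm^{N-2}(\Sing E)=0$, the maps $\phi^\pm$ have rank at most $N-3$ everywhere. On the other hand,
\[\eta\mapsto\widetilde\Psi(s^-(\eta),\eta)\]
is an immersion of $D'$ into $G\times S^1$ that lifts $\phi^-$. So $\phi^-$ has constant rank $N-3$. After shrinking $D'$, its image is a submanifold $\Gamma$ of dimension $N-3$. Moreover, the lift identifies $D'$ with $\Gamma\times J$ for an open interval $J$.

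In these coordinates, the helices through $D'$ are the curves $x\gamma_\theta(s)$ with $(x,\theta)\in\Gamma\times J$. Also,
\[\phi^+(x,\theta)=x\gamma_\theta(\ell(x,\theta)),\qquad \ell=s^+-s^->0 .\]

Fix $x\in\Gamma$ and let $\ft=T_x\Gamma\subset\g$. The generator of $\Phi$ at $(x,\theta)$ is $u+\partial_\theta$, where $u=e^{i\theta}$. It is not tangent to $\Gamma\times J$, because $\widetilde\Psi$ is an immersion. Hence $u\notin\ft$.

Next, $d\phi^+$ has a nonzero kernel vector $(\xi,\dot\theta)\in\ft\times\R$ at $(x,\theta)$. Let $\dot\ell$ be the derivative of $\ell$ along this vector. By \eqref{var},
\[\xi+(\dot\theta+\dot\ell)\,Y(\ell,\theta)-\dot\theta\,u=0 .\]
If $\dot\theta+\dot\ell=0$, then $\xi=\dot\theta u$. Since $u\notin\ft$, this forces $\dot\theta=0$ and $\xi=0$, which is excluded. Thus $Y(\ell,\theta)\in\ft+\R u$, and Proposition \ref{focal} applies. We conclude that for each $x\in\Gamma$,
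\[T_x\Gamma=\{W_w-\mu(x)w:w\in V_1\}\]
for some real number $\mu(x)$.

\emph{Step 3: $\mu=0$.} Let $\vartheta$ be the left invariant one-form with $\vartheta(Z)=1$ that annihilates $V_1\oplus V_3$. By Step 2, it vanishes on $\Gamma$. Hence $d\vartheta$ vanishes on $\Gamma$, and
\[0=d\vartheta(W_{X_1}-\mu X_1,\,W_{X_2}-\mu X_2)=-\mu^2 .\]
So $T_x\Gamma=V_3$ for all $x\in\Gamma$.

Since $V_3$ is central, it lies in the image of the differential of $(s,x,\theta)\mapsto x\gamma_\theta(s)$ at every point. This map is a reparametrization of $\Psi$. Near the parameters corresponding to points of $D'$, it is a local diffeomorphism onto $\partial E$. Hence $V_3$ is tangent to $\partial E$ at those points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We may take $E$ to be a CMC set. Suppose that $\Hm^{N-2}(\Sing E)=0$, and fix a nonzero $W\in V_3$. In exponential coordinates, the integral curves of $W$ are parallel lines. Almost every such line misses $\Sing E$. Since $E$ is open and nonempty, we can choose a line $\Lambda$ that meets $E$ and misses $\Sing E$.

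The set $\Lambda\cap\partial E$ is closed in $\Lambda$, and it is nonempty because $E$ is bounded. It is contained in $\Reg E$, so by Proposition \ref{tangent} it is also open in $\Lambda$. Thus $\Lambda\subset\partial E$, which contradicts the boundedness of $E$.
\end{proof}

\begin{remark}
The obstruction is global. Consider the preimage of Pansu's bubble under the quotient map $G\to\mathbb{H}^1$. Its boundary has constant horizontal mean curvature, and its singular set is the union of two cosets of $\exp V_3$, of dimension $N-3$. Proposition \ref{tangent} shows that a bounded set with so small a singular set would have to share the central invariance of this example.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BLD} C. Bellettini and E. Le Donne, \emph{Regularity of sets with constant horizontal normal in the Engel group}, Comm. Anal. Geom. 21 (2013), 469--507.

\bibitem{CKL} W.-C. Chen, W.-T. Kao and C.-K. Lien, \emph{The isoperimetric inequality in higher-dimensional Heisenberg groups}, arXiv:2610.03905.

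\bibitem{CHMY} J.-H. Cheng, J.-F. Hwang, A. Malchiodi and P. Yang, \emph{Minimal surfaces in pseudohermitian geometry}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 4 (2005), 129--177.

\bibitem{CHY} J.-H. Cheng, J.-F. Hwang and P. Yang, \emph{Existence and uniqueness for $p$-area minimizers in the Heisenberg group}, Math. Ann. 337 (2007), 253--293.

\bibitem{DGN} D. Danielli, N. Garofalo and D.-M. Nhieu, \emph{Sub-Riemannian calculus on hypersurfaces in Carnot groups}, Adv. Math. 215 (2007), 292--378.

\bibitem{GN} N. Garofalo and D.-M. Nhieu, \emph{Isoperimetric and Sobolev inequalities for Carnot--Carath\'eodory spaces and the existence of minimal surfaces}, Comm. Pure Appl. Math. 49 (1996), 1081--1144.

\bibitem{GMT} E. Gonzalez, U. Massari and I. Tamanini, \emph{On the regularity of boundaries of sets minimizing perimeter with a volume constraint}, Indiana Univ. Math. J. 32 (1983), 25--37.

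\bibitem{HP} R. K. Hladky and S. D. Pauls, \emph{Constant mean curvature surfaces in sub-Riemannian geometry}, J. Differential Geom. 79 (2008), 111--139.

\bibitem{LR} G. P. Leonardi and S. Rigot, \emph{Isoperimetric sets on Carnot groups}, Houston J. Math. 29 (2003), 609--637.

\bibitem{Mi} J. Milnor, \emph{Topology from the differentiable viewpoint}, University Press of Virginia, 1965.

\bibitem{MR} R. Monti and M. Rickly, \emph{Convex isoperimetric sets in the Heisenberg group}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 8 (2009), 391--415.

\bibitem{Mo} F. Morgan, \emph{Regularity of isoperimetric hypersurfaces in Riemannian manifolds}, Trans. Amer. Math. Soc. 355 (2003), 5041--5052.

\bibitem{P} P. Pansu, \emph{An isoperimetric inequality on the Heisenberg group}, Rend. Sem. Mat. Univ. Politec. Torino, Special Issue (1983), 159--174.

\bibitem{R} M. Ritor\'e, \emph{Examples of area-minimizing surfaces in the sub-Riemannian Heisenberg group $\mathbb{H}^1$ with low regularity}, Calc. Var. Partial Differential Equations 34 (2009), 179--192.

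\bibitem{RR} M. Ritor\'e and C. Rosales, \emph{Area-stationary surfaces in the Heisenberg group $\mathbb{H}^1$}, Adv. Math. 219 (2008), 633--671.

\end{thebibliography}

\end{document}
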